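# A short proof that the hexagon graph models the Weil–Petersson metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abadie proved that the zero-shear map from the hexagon graph to augmented Teichmüller space is a quasi-isometry for the Weil–Petersson metric. She bounded its width by $47\sqrt{m\log(8\pi m)}$, where $m=2g-2+n$. We give a short proof based on one explicit integral and one nearest-point projection. It gives width at most $10\sqrt{m\log(8m)}$, which also implies her theorem on projection to the thick part of a stratum. A brief supplement improves the width and the Lipschitz constant to $O(\sqrt m\,\log\log(8m))$.

## 1. Introduction

Let $\Sigma$ be an oriented surface of genus $g$ with $n$ punctures, and suppose $m=2g-2+n\ge1$. Let $\mathcal T$ be its Teichmüller space and $(\overline{\mathcal T},d)$ the Weil–Petersson (WP) completion. For a multicurve $\Gamma$, the stratum $S(\Gamma)\subset\overline{\mathcal T}$ consists of the surfaces on which exactly the curves of $\Gamma$ are pinched to nodes.

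A *hexagon decomposition* is an isotopy class of pairs $H=(\Gamma,A)$. Here $\Gamma$ is a multicurve, nonempty if $n=0$, and $A$ is an ideal triangulation of $\Sigma\setminus\Gamma$, all of whose ends are regarded as punctures. There are $3m$ arcs and $2m$ triangles, and $|\Gamma|\le 3m/2$.

The *hexagon graph* $\mathscr H$ of Gültepe and Parlier [GP] has these decompositions as vertices. An edge is a flip of one arc or a *curve addition*. In a curve addition, one adds to $\Gamma$ a disjoint curve $\alpha$ that meets each arc at most once, cuts the arcs along $\alpha$, and identifies parallel copies.

Let $Q(H)\in S(\Gamma)$ be the surface whose shears along $A$ all vanish. The *width* of $Q$ is $\sup_{X\in\overline{\mathcal T}}\inf_H d(X,Q(H))$.

### Previous results

Brock [Br] proved that the pants graph is quasi-isometric to $\overline{\mathcal T}$, and Gültepe and Parlier [GP] proved that $\mathscr H$ is quasi-isometric to the pants graph. These results give no explicit bound on the width. Abadie [A1] proved the following directly.

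1. The map $Q$ is a quasi-isometry. Its width is at most $47\sqrt{m\log(8\pi m)}$ and its Lipschitz constant is $O(\sqrt{m\log(8\pi m)})$.
2. For each $X\in\overline{\mathcal T}$ there are $H=(\Gamma,A)$ and $X_\infty\in S(\Gamma)$ with $d(X,X_\infty)\le5\sqrt{2\pi m\log(8\pi m)}$ and three further properties. The surface $X_\infty$ is $\epsilon$-thick in its stratum, with $\epsilon\approx0.016$. Its shears along $A$ are at most $44\log(8\pi m)+249$ in absolute value. Its Teichmüller distance to $Q(H)$ is $O(\log(g+n))$.

Her proof uses iterated grafting, shear bounds for spiralling triangulations [A3], and a theory of truncated lengths under degeneration. It also uses a distance estimate from the companion paper [A2], proved there by doubling and plumbing. (An approach to that estimate through Wolf's Hessian formula is mentioned in [A2].) Statement 2 additionally uses Schwarzian estimates and bi-Lipschitz maps between hexagons.

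### What is new

**Theorem A.** *The map $Q:\mathscr H\to\overline{\mathcal T}$ is a quasi-isometry. For every $X\in\overline{\mathcal T}$ there is $H$ with*
$$d(X,Q(H))\le10\sqrt{m\log(8m)}.$$

Since $10<5\sqrt{2\pi}$, statement 2 follows by taking $X_\infty=Q(H)$. The shears and the Teichmüller distance are then zero. On each component of $Q(H)$ the triangulation lifts to the Farey tessellation, so the deck group lies in $\mathrm{PSL}_2(\mathbb Z)$. Hence every closed geodesic has length at least $2\operatorname{arccosh}(3/2)>1.9$.

**Theorem B.** *The width and the Lipschitz constant of $Q$ are $O(\sqrt m\,\log\log(8m))$.*

All constants implied by $O(\cdot)$ are absolute. Theorem A is proved in §§3–5, and §6 is needed only for Theorem B. We do not treat the separate estimates in [A1] for the flip graph and the Teichmüller metric.

We keep Abadie's plan of moving first to a stratum and then within it. There are three simplifications.

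- Within the stratum we scale the shears to zero and bound the speed by a one-variable integral (Lemma 1). This replaces [A2].
- We reach the stratum by a nearest-point projection onto a convex set (Lemma 2). This replaces grafting.
- We measure each arc by a closed figure-eight curve, so only ordinary length functions are needed near the boundary.

No result of [A1], [A2] or [A3] is used, and neither are the quasi-isometry theorems of [Br] and [GP].

## 2. Classical background

Besides elementary hyperbolic geometry, including the collar theorem [Bu, Ch. 4] and shear coordinates [Th], we use the following facts.

**(F1)** A tangent vector to $\mathcal T$ or to a stratum, represented by a bounded Beltrami differential $\mu$, has squared WP norm at most $\int|\mu|^2\,d\mathrm{Area}$. Equality holds for harmonic $\mu$, which is the normalization of [A1]. The WP length of a path in a stratum bounds the distance $d$ between its endpoints [Ma, W2].

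**(F2)** The space $\overline{\mathcal T}$ is a complete CAT(0) space. The mapping class group $\mathrm{Mod}(\Sigma)$ acts on it by isometries with compact quotient; see [W2]. Its topology is that of geometric convergence [Ab]. In particular, let $K$ be a compact subsurface of $Z\in\overline{\mathcal T}$ avoiding the nodes. Then for all $X\in\mathcal T$ near $Z$ there is an embedding $K\to X$, compatible with the markings, that distorts lengths by a factor of at most $2$.

**(F3)** For every closed curve $\beta$, simple or not, the geodesic length $X\mapsto\ell_X(\beta)$ is a continuous function $\overline{\mathcal T}\to[0,\infty]$. It is infinite exactly when $\beta$ essentially crosses a node. It is convex along WP geodesics in $\mathcal T$ ([W1], [W3, §3]; see also [Wf]), and hence in $\overline{\mathcal T}$ by continuity.

**(F4)** Write $\ell_X(\Gamma)=\sum_{\gamma\in\Gamma}\ell_X(\gamma)$. Every $X\in\mathcal T$ is within $\sqrt{2\pi\ell_X(\Gamma)}$ of a point in the closure of $S(\Gamma)$ (Wolpert; see [W3, §1.3]).

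**(F5)** The graph $\mathscr H$ is connected [GP, §3.2]. This is a purely topological fact, and it is what makes the graph distance $d_{\mathscr H}$ finite.

## 3. The distance to $Q(H)$

An ideal triangle consists of three *spikes* and a *central region* bounded by three horocyclic arcs of length $1$. Each spike is isometric to $\{0\le x\le1,\ y\ge1\}$ in the upper half-plane. Call $r=\log y$ the *depth*. The horocyclic arc at depth $r$ has length $e^{-r}$, and the area form is $e^{-r}dx\,dr$. The central region touches each side of the triangle at one point. The shear along an arc is the signed distance between the two such points on it.

A *unit horocycle* is a closed horocycle of length $1$ around a cusp. For $Y\in S(\Gamma)$ and an arc $a$ of $\Sigma\setminus\Gamma$, let $\delta_Y(a)$ be the length of the geodesic $a$ between the unit horocycles at its ends.

**Lemma 1 (scaling the shears).** *Let $H=(\Gamma,A)$, $Y\in S(\Gamma)$ and $\Lambda=\sum_{a\in A}\delta_Y(a)$. Then*
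$$d(Y,Q(H))\le\int_0^1\sqrt{\tfrac12\min(t\Lambda,\,15m)}\;\frac{dt}{t}\le\sqrt{2\Lambda}.$$

The path used below is a stretch line of Thurston [Th] run backwards, and the maps are his stretch maps cut off at a horocycle. Earlier WP estimates in shear coordinates, for bounded shears, are due to Kahn and Marković [KM].

*Proof.* Lift a cusp to $\infty$, with stabilizer generated by $z\mapsto z+1$. The triangles with a vertex at $\infty$ have Euclidean width at most $1$. So each of the $6m$ spikes $c$ is crossed by the unit horocycle of its cusp at some depth $u_c\ge0$.

If $a$ is the side of a triangle between the spikes $c$ and $c'$, then $\delta_Y(a)=u_c+u_{c'}$. Summing over all sides of all triangles counts each arc twice and each spike twice, so $\sum_cu_c=\Lambda$.

For $t\ge0$, glue the triangles so that the horocyclic arcs at depths $tu_c$ match. This is consistent, because on both sides of $a$ they cut off a segment of length $t\delta_Y(a)$. The arcs join into closed horocycles, so the result is a complete surface $Y_t\in S(\Gamma)$. Its shears are $t$ times those of $Y$. Thus $Y_t$ is a smooth path with $Y_0=Q(H)$ and $Y_1=Y$.

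Fix $t>0$. For small $\varepsilon$, map $Y_t$ to $Y_{(1+\varepsilon)t}$ by the identity on the central regions and by
$$(x,r)\longmapsto\bigl(x,\ r+\varepsilon\min(r,v)\bigr),\qquad v=tu_c,$$
on the spike $c$. On each arc of $A$, this map dilates the segment between the chosen horocycles by $1+\varepsilon$ and is isometric on the two remaining rays. The definitions from the two sides of the arc therefore agree.

In a spike the map has the form $x+iy\mapsto x+i\phi(y)$, with $\phi'=(1+\varepsilon)e^{\varepsilon r}$ for $r<v$ and $\phi'=e^{\varepsilon v}$ for $r>v$. It is quasiconformal, with Beltrami coefficient $(1-\phi')/(1+\phi')$. Differentiating at $\varepsilon=0$ shows that $t\dot Y_t$ is represented by the bounded differential
$$\mu=\begin{cases}-(1+r)/2&\text{if }0<r<v,\\ -v/2&\text{if }r>v,\\ 0&\text{on the central regions.}\end{cases}$$
The spike contributes to $\int|\mu|^2\,d\mathrm{Area}$ the amount
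$$I(v)=\frac14\int_0^v(1+r)^2e^{-r}dr+\frac14v^2e^{-v}=\frac{5-(4v+5)e^{-v}}4 .$$
Clearly $I(v)\le5/4$. Also $I(0)=0$ and $I'(v)=(v+\frac14)e^{-v}\le e^{-3/4}<\frac12$, so $I(v)\le v/2$. Summing over the spikes and using (F1) gives
$$t^2\|\dot Y_t\|^2\le\tfrac12\min(t\Lambda,15m).$$
Integrating the speed proves the lemma. ∎

In particular, any two points of $S(\Gamma)$, with sums $\Lambda$ and $\Lambda'$, are at distance at most $2\sqrt{\Lambda+\Lambda'}$. This implies the main theorem of [A2], with constant $2$ in place of $5.82$.

**Lemma 2 (pinching without lengthening).** *Let $X\in\mathcal T$ and let $\Gamma$ be a multicurve. There is $Y\in S(\Gamma)$ such that $d(X,Y)\le\sqrt{2\pi\ell_X(\Gamma)}$ and $\ell_Y(\beta)\le\ell_X(\beta)$ for every closed curve $\beta$ in $\Sigma\setminus\Gamma$.*

*Proof.* Let
$$C=\{W\in\overline{\mathcal T}:\ \ell_W(\beta)\le\ell_X(\beta)\text{ for all closed curves }\beta\text{ in }\Sigma\setminus\Gamma\}.$$
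This set contains $X$ and is closed and convex by (F3). Take $Z$ in the closure of $S(\Gamma)$ as in (F4), and let $Y$ be the point of $C$ nearest to $Z$. In a complete CAT(0) space, nearest-point projection to a closed convex set is single-valued and $1$-Lipschitz [BH, II.2.4]. It fixes $X$, so $d(X,Y)\le d(X,Z)\le\sqrt{2\pi\ell_X(\Gamma)}$.

Let $\gamma\in\Gamma$. The Dehn twist about $\gamma$ fixes $Z$ and preserves $C$, so it fixes $Y$. Since $\ell_Y(\gamma)<\infty$, the curve $\gamma$ is either a node or a closed geodesic of $Y$. In the second case the twist would change a Fenchel–Nielsen coordinate of $Y$. So $\gamma$ is a node.

Any further node of $Y$ would be crossed by some closed curve $\beta$ in $\Sigma\setminus\Gamma$, contradicting $\ell_Y(\beta)<\infty$. Thus $Y\in S(\Gamma)$. ∎

To combine the lemmas, associate a closed curve $a^*$ with each arc $a$ of $\Sigma\setminus\Gamma$. It runs along $a$, circles the puncture at one end anticlockwise, returns along $a$, and circles the puncture at the other end clockwise. The two punctures may coincide.

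On $Y\in S(\Gamma)$, lift $a$ to the imaginary axis so that the unit horocycles at its ends lift to horocycles through $i$ and $ie^{-\delta}$, where $\delta=\delta_Y(a)$. Up to conjugacy and inversion, $a^*$ is represented by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\e^{\delta}&1\end{pmatrix}.$$
Taking the trace gives
$$2\cosh\bigl(\ell_Y(a^*)/2\bigr)=2+e^{\delta_Y(a)},\qquad\text{so}\qquad\delta_Y(a)\le\tfrac12\ell_Y(a^*).\tag{1}$$

**Proposition 3.** *Let $X\in\overline{\mathcal T}$, $H=(\Gamma,A)$ and $L=\sum_{a\in A}\ell_X(a^*)$. With $\log^+=\max(\log,0)$,*
$$d(X,Q(H))\le\sqrt{2\pi\ell_X(\Gamma)}+\min\Bigl\{\sqrt L,\ \sqrt{30m}\Bigl(1+\tfrac12\log^+\frac{L}{30m}\Bigr)\Bigr\}.$$

*Proof.* By continuity we may assume $X\in\mathcal T$. Take $Y$ from Lemma 2. By (1), $\sum_a\delta_Y(a)\le L/2$, so Lemma 1 gives
$$d(Y,Q(H))\le\int_0^1\sqrt{\min(tL,30m)}\;\frac{dt}{2t}.$$
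This is at most $\sqrt L$, which is the smaller bound when $L\le30m$. When $L>30m$, splitting the integral at $t=30m/L$ gives the other bound. ∎

## 4. The width

From now on, $D=\log(8m)>2$.

**Lemma 4.** *For every $X\in\mathcal T$ there is $H=(\Gamma,A)$ with*
$$\ell_X(\gamma)\le2D\quad(\gamma\in\Gamma),\qquad\ell_X(a^*)\le8D\quad(a\in A).\tag{2}$$

This is a version of Parlier's short hexagon decomposition [Pa], extended to punctured surfaces in [A3]. We include the proof, which uses the spine construction of Bowditch and Epstein [BE].

*Proof.* Let $\Gamma$ be a maximal family of disjoint simple closed geodesics of length at most $2D$. Let $N=N(\Gamma)$ be the union of

- the closed cusp neighbourhoods bounded by unit horocycles,
- the curves of $\Gamma$ of length at least $1$, and
- for each shorter curve of $\Gamma$, the closed collar whose two boundary curves have length $1$.

By the collar theorem these pieces are embedded and disjoint.

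*Step 1: every point is within $D$ of $N$.* Let $x\notin N$ have injectivity radius $\iota$. Comparing areas gives $2\pi(\cosh\iota-1)\le2\pi m$, so $e^\iota\le4m$. A shortest noncontractible loop $\beta$ at $x$ is simple and has length $2\iota\le2D$.

In the annular cover corresponding to $\beta$, consider the horocycle, or the curve equidistant from the core geodesic, that passes through the base point. Its length $h$ satisfies
$$h\le2\sinh\iota\le4m.\tag{3}$$
Indeed, $h=2\sinh\iota$ in the cusp case. If the core has length $\ell$ and lies at distance $w$, then $h=\ell\cosh w$ and $\sinh\iota=\sinh(\ell/2)\cosh w$.

If $\beta$ meets $\Gamma$, then $x$ is within $\iota\le D$ of $N$. Otherwise, by maximality, $\beta$ is homotopic to a puncture or to a curve of $\Gamma$. The corresponding piece of $N$ lifts to the annular cover. Let $s$ be its distance from the base point. Its boundary curves have length at least $1$, and moving a distance $s$ outward multiplies their length by at least $\cosh s$. Hence $\cosh s\le h\le4m$, and $s\le\log(8m)=D$.

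*Step 2: if every point is within $\rho$ of $N$, there is a triangulation $A$ with $\ell_X(a^*)\le4\rho+4D$ for all $a\in A$.* Cut $X$ along $\Gamma$ and remove the collars and cusp neighbourhoods. This gives a compact surface $M$ whose components have negative Euler characteristic and whose boundary curves have length at most $2D$.

Let $G\subset M$ be the set of points with at least two shortest paths to $\partial M$. Near a point with $k$ shortest paths, the distance to $\partial M$ is the minimum of $k$ smooth functions with distinct unit gradients. So $G$ is a finite graph whose vertices are the points with $k\ge3$, and such a vertex has valence $k$. The shortest paths from $G$ to $\partial M$ sweep out $M$ and exhibit it as a thickening of $G$.

Choose an interior point on each edge of $G$ and join its two shortest paths into an arc. These arcs are disjoint and have length at most $2\rho$. They cut $M$ into discs, one for each vertex. The disc around a $k$-valent vertex meets $\partial M$ in $k$ intervals, each joined to the vertex by a path of length at most $\rho$. Hence every diagonal of the disc also has a representative of length at most $2\rho$. Add diagonals to obtain a triangulation $A$.

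Each $a^*$ is represented by two copies of a path of length at most $2\rho$ together with two boundary curves of $M$. This proves Step 2, and taking $\rho=D$ proves the lemma. ∎

**Proof of the width bound in Theorem A.** For $X\in\mathcal T$, Lemma 4 gives $H$ with $\ell_X(\Gamma)\le3mD$ and $L\le24mD$. By Proposition 3,
$$d(X,Q(H))\le(\sqrt{6\pi}+\sqrt{24})\sqrt{mD}<9.25\sqrt{mD}.$$
Since $\mathcal T$ is dense, every point of $\overline{\mathcal T}$ is within $10\sqrt{mD}$ of some $Q(H)$. ∎

## 5. The quasi-isometry

**Upper bound.** The map $Q$ is $\mathrm{Mod}(\Sigma)$-equivariant. There are finitely many orbits of vertices, since there are finitely many ways to glue $2m$ triangles and pair up punctures. Each vertex admits finitely many flips. It also admits finitely many curve additions, since a curve in $\Sigma\setminus\Gamma$ is determined by its intersection numbers with $A$. So there are finitely many orbits of edges, and $Q$ is Lipschitz.

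**Lower bound.** We use a covering argument, as in [Br] and [A1]. Let $U(H)$ be the set of $X\in\mathcal T$ satisfying (2). These sets are permuted equivariantly by $\mathrm{Mod}(\Sigma)$, and they cover $\mathcal T$ by Lemma 4.

On $Q(H)$, the spikes at a cusp cut its unit horocycle into at most $6m$ equal parts. Thus $u_c\le\log(6m)$ in the notation of Lemma 1, and
$$\delta_{Q(H)}(a)\le2D\qquad(a\in A).\tag{4}$$
It follows that $\ell_{Q(H)}(a^*)\le4D+2<8D$. By continuity, $U(H)$ contains all points of $\mathcal T$ sufficiently close to $Q(H)$.

**Lemma 5.** *Every $Z\in\overline{\mathcal T}$ has a neighbourhood that meets $U(H)$ for only finitely many $H$.*

*Proof.* Regard $Z$ as a possibly disconnected cusped surface. Cut off each cusp at distance $20D$ beyond its unit horocycle, leaving a compact subsurface $K$. Let $V$ be the neighbourhood of $Z$ given by (F2).

Consider a closed geodesic of length at most $8D$ on some $X\in V\cap\mathcal T$. If it lies in the image of $K$, it has a representative of length at most $16D$ on $Z$. Otherwise it is too short to reach the image of a unit horocycle, so it lies in an annulus around a node curve of $Z$. The length spectrum of $Z$ is discrete. Hence there is a finite set $F$ of closed curves, independent of $X$, such that each of these geodesics belongs to $F$ or is a proper power of a node curve.

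No curve $a^*$ is a power of a simple curve. Indeed, by Lemma 2 and (1) its length is at least $2\operatorname{arccosh}(3/2)$ throughout $\mathcal T$, whereas a simple curve can be made arbitrarily short. So if $U(\Gamma,A)$ meets $V$, then the curves of $\Gamma$ and all the curves $a^*$, $a\in A$, belong to $F$.

This leaves finitely many choices of $\Gamma$. Fix one, and fix $Y\in S(\Gamma)$. By (1), the arcs $a$ with $a^*\in F$ have bounded $\delta_Y(a)$. There are only finitely many such arcs, because the unit horocycles are compact and the deck groups are discrete. ∎

For each $Z$, choose $\eta_Z>0$ so that the ball $B(Z,2\eta_Z)$ is a neighbourhood as in Lemma 5. By compactness of the quotient, the translates of finitely many open balls $B(Z,\eta_Z)$ cover $\overline{\mathcal T}$. Let $\eta$ be the least of their radii. Any two points at distance at most $\eta$ lie in a translate of one of the finitely many doubled balls. Since $\mathscr H$ is connected, there is $R>0$ such that
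$$X\in U(H),\quad X'\in U(H'),\quad d(X,X')\le\eta\quad\Longrightarrow\quad d_{\mathscr H}(H,H')\le R.$$

Now let $H,H'$ be arbitrary, and take $X\in U(H)$ and $X'\in U(H')$. Divide an almost shortest path from $X$ to $X'$ in $\mathcal T$ into at most $1+d(X,X')/\eta$ pieces of length at most $\eta$. Each division point lies in some $U(H'')$, so $d_{\mathscr H}(H,H')\le R\,(1+d(X,X')/\eta)$. Letting $X\to Q(H)$ and $X'\to Q(H')$ gives
$$d_{\mathscr H}(H,H')\le R+\frac R\eta\,d(Q(H),Q(H')).$$
Together with the upper bound and §4, this proves Theorem A. ∎

## 6. Proof of Theorem B

The logarithmic bound in Proposition 3 shows that
$$\ell_X(\Gamma)=O(m)\ \text{ and }\ L=O(mD^2)\quad\Longrightarrow\quad d(X,Q(H))=O(\sqrt m\log D).\tag{5}$$

### The width

We may assume $X\in\mathcal T$. The idea is to pinch only a sparse subfamily of the curves in Lemma 4.

Let $\Gamma_0$ be the set of all simple closed geodesics of length less than $1$. They are disjoint, so $\Gamma_0$ extends to a maximal family $\Gamma_{\max}$ as in Lemma 4. Choose a maximal subfamily $\Gamma_1\subset\Gamma_{\max}\setminus\Gamma_0$ whose members are at distance at least $2D$ from one another and from $N(\Gamma_0)$. Put $\Gamma=\Gamma_0\cup\Gamma_1$.

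Each omitted curve has diameter at most $D$ and comes within $2D$ of $N(\Gamma)$. By Step 1 for $\Gamma_{\max}$, every point is therefore within $4D$ of $N(\Gamma)$. Step 2, which did not use maximality, gives a triangulation with $L\le60mD$.

It remains to bound $\ell_X(\Gamma)$. At points outside $N(\Gamma_0)$ we have $h\ge1$ in (3), so the injectivity radius exceeds $1/3$. Suppose $|\Gamma_1|\ge2$. For each $\gamma\in\Gamma_1$, choose points at distances $0,1,\dots,\lfloor D\rfloor-1$ from $\gamma$. They exist because another curve lies at distance at least $2D$. The discs of radius $1/3$ about all these points are embedded and disjoint, so comparing areas gives $D|\Gamma_1|=O(m)$. This also holds if $|\Gamma_1|\le1$.

Thus $\ell_X(\Gamma)\le3m/2+2D|\Gamma_1|=O(m)$, and (5) applies.

### The Lipschitz constant

Let $H=(\Gamma,A)$ and $H'=(\Gamma',A')$ be adjacent. Call an arc $b$ a *$j$-chain* if it is homotopic to a concatenation of $j$ arcs common to $A$ and $A'$, with at most one turn around a puncture at each junction. Following these arcs and the unit horocycles, and using (4), gives $\ell(b^*)=O(jD)$ on both $Q(H)$ and $Q(H')$.

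For a flip, $\Gamma'=\Gamma$ and every arc of $A'$ is a $1$-chain or a $2$-chain. So (5) applies to $X=Q(H)$ and the decomposition $H'$.

Now suppose $\Gamma'=\Gamma\cup\{\alpha\}$. The curve $\alpha$ crosses each triangle at most once. On $Q(H)$ the sides of adjacent central regions meet, so $\alpha$ is homotopic to a union of at most $2m$ such sides. Hence $\ell(\Gamma')\le2m$ on $Q(H)$, while $\ell(\Gamma')=0$ on $Q(H')$.

The triangles crossed by $\alpha$, glued along the crossed arcs, form an annulus. It has at most $2m$ boundary sides, all of which are common arcs. Cutting along $\alpha$ divides it into two once-punctured polygons. Triangulate each polygon, say with $j$ sides, as follows.

First join one vertex to the puncture by an arc $b$. A loop around the puncture is homotopic to the boundary of the polygon, so $\ell(b^*)=O(jD)$ on both surfaces. After cutting along $b$, the $j$ original sides form a chain. If $j\ge2$, insert the diagonal parallel to this chain, split the chain into two nearly equal halves, and repeat on each half having at least two sides. Each side occurs in the chains of at most $\lceil\log_2j\rceil=O(D)$ diagonals. So the diagonals contribute $O(jD^2)$ to $L$.

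Together with the common arcs, these arcs form a decomposition $H''=(\Gamma',A'')$ with $L=O(mD^2)$ on both $Q(H)$ and $Q(H')$. By (5), both points are within $O(\sqrt m\log D)$ of $Q(H'')$. The triangle inequality completes the proof. ∎
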